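\documentclass[11pt]{article}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\def \Rset {{\mathbb R}}
\newcommand{\nit}{\noindent}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Slowdown of flame speeds by curvature in shear flow:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curvature is expected to reduce the speed of a wrinkled flame. For the G-equation with a two dimensional periodic shear flow, Lyu, Xin and Yu confirmed this by showing that the turbulent flame speed has a negative derivative in the Markstein number. Their proof rests on an inequality between double integrals, obtained as a limit of discrete inequalities. We give a short proof of their full theorem that needs neither kind of inequality. After a change of unknown in the linearized cell problem, the sign of the derivative follows from two one-line identities. The flow need only be continuous.
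\end{abstract}

\bigskip

\nit {\bf AMS Subject Classification:} 70H20, 76M50, 34C25, 80A25.

\medskip

\nit {\bf Key Words:} G-equation, Markstein number, shear flows, cell problem, monotonicity of flame speeds.

\section{Introduction}

A premixed flame burns more slowly where it bulges into the fresh gas, and faster where it lags behind. Markstein \cite{Mar} modeled this by letting the local burning speed be $1-d\kappa$ in suitable units, where $\kappa$ is the mean curvature of the front and $d>0$ is the Markstein number. Suppose that the front is the zero set of a function $G(x,t)$ and is also carried by a periodic flow $V$. Its motion is then described by the curvature G-equation (see \cite{P2000,XYR})
$$
G_t+\left(1-d\,\mathrm{div}\frac{DG}{|DG|}\right)|DG|+V(x)\cdot DG=0.
$$
A front that is planar on average, with normal $p$, corresponds to a solution $G=p\cdot x+w(x)-\overline H_d(p)\,t$ with $w$ periodic. Substitution gives the cell problem
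\begin{equation}\label{cell}
\left(1-d\,\mathrm{div}\frac{p+Dw}{|p+Dw|}\right)|p+Dw|+V(x)\cdot(p+Dw)=\overline H_d(p),
\end{equation}
and the constant $\overline H_d(p)$ is the turbulent flame speed of the model. Physical reasoning \cite{Ron} and experiments \cite{CWL} suggest a positive answer to the following question.

\medskip

\nit {\bf Q:} {\it Does a larger Markstein number give a smaller value of $\overline H_d(p)$?}

\medskip

Lyu, Xin and Yu \cite{LXY} gave the first rigorous answer, for shear flows in the plane. Their result is reviewed in \cite[Section 4.5]{XYR}. For the model in which $1-d\kappa$ is replaced by its positive part, later work showed that the flame speed exists in two dimensional cellular flows \cite{GLXY} and may fail to exist in three dimensional shear flows \cite{MMTXY}. The slowdown question for three dimensional shear flows is posed in \cite{MMTXY}. The purpose of the present paper is to give a simple proof of the main theorem of \cite{LXY}.

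\subsection{Slowdown in Shear Flows}

From now on, periodic means $1$-periodic. Take $V(x)=(v(x_2),0)$ with $v$ periodic, and write $p=(\gamma,\mu)$ and $y=x_2$. For $w=w(y)$, problem (\ref{cell}) reads
\begin{equation}\label{ode}
-\frac{d\gamma^2w''}{\gamma^2+(\mu+w')^2}+\sqrt{\gamma^2+(\mu+w')^2}+\gamma v(y)=\overline H_d(p)\quad\text{in $\Rset$}.
\end{equation}
If $\gamma=0$, the fronts are straight lines and the first term is understood to be zero. The inviscid speed $\overline H_0(p)$ is defined as the constant for which
\begin{equation}\label{inviscid}
\sqrt{\gamma^2+(\mu+w_0')^2}+\gamma v(y)=\overline H_0(p)\quad\text{in $\Rset$}
\end{equation}
has a periodic viscosity solution $w_0$. It is classical that for continuous periodic $v$ there is exactly one such constant \cite{LPV,E1992}.

The result below is \cite[Theorem 1.1]{LXY}, where $v$ is assumed smooth.

\begin{theo}\label{main}
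Let $v$ be continuous, periodic and non-constant. For each $d>0$ there is exactly one pair $(w,\overline H_d(p))$ solving (\ref{ode}) with $w\in C^2(\Rset)$ periodic and $w(0)=0$. It has the following properties.

(1) If $\gamma=0$, then $\overline H_d(p)=|\mu|$.

(2) {\bf (Slowdown).} If $\gamma\neq0$, then $\overline H_d(p)$ is continuously differentiable in $d$, and
$$
\frac{\partial \overline H_d(p)}{\partial d}<0\quad\text{for every $d>0$}.
$$

(3) As $d\to0^+$, $\overline H_d(p)\to\overline H_0(p)$.

(4) As $d\to+\infty$, $\overline H_d(p)\to|p|+\gamma\int_0^1v\,dy$, and $w\to0$ uniformly.
\end{theo}

The difficulty lies in (2), for which the only earlier proof known to us is that of \cite{LXY}. There, (\ref{ode}) is differentiated in $d$ and the resulting linear equation is solved by quadratures. This expresses $\partial_d\overline H_d$ as a quotient of iterated integrals. The numerator is rearranged, and a reflection and a truncation lemma reduce the problem to fronts of positive slope. A change of variable then leads to an inequality between double integrals. That inequality is deduced by Riemann sums from a discrete one, which is proved by a minimization argument. See Lemmas 2.1--2.3 and Theorem 2.1 of \cite{LXY}.

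We keep the differentiation in $d$ and omit all the later stages. Let $\theta$ be the slope angle of the front. The new idea is to use
$$
q=\theta+d\,\frac{\partial\theta}{\partial d}
$$
as the unknown. If $\partial_d\overline H_d$ were nonnegative, an integrating factor would show that $q$ has no zero. One could then divide the linearized equation by an increasing function of $q$ and integrate over a period, which gives a contradiction. These are the identities (\ref{id1}) and (\ref{id2}) below.

Besides the differentiation in $d$, we take from \cite{LXY} the a priori bounds (\ref{bounds}), the compactness argument for (3) and the integrated equation used for (4). The angle $\theta$ and the function $1/\sin$ also occur in that paper, inside the double integrals. Solvability of (\ref{ode}) and differentiability in $d$ are routine and are used there without proof. For completeness we verify them in Section \ref{sec-exist} by the standard continuity method. The selection theorem of \cite{LXY}, on the limit of $w$ as $d\to0^+$, is a separate result and is not discussed here.

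\section{Proof of Theorem \ref{main}}

\nit Proof: (1) For $\gamma=0$, equation (\ref{ode}) says that the continuous function $\mu+w'$ has constant absolute value. So $w'$ is constant, and periodicity gives $w\equiv0$ and $\overline H_d(p)=|\mu|$. The same pair solves (\ref{inviscid}), so (3) and (4) also hold in this case.

\medskip

Now let $\gamma\ne0$. Dividing $w$, $\mu$ and $\overline H_d(p)$ by $|\gamma|$, and replacing $v$ by $\gamma v/|\gamma|$, we may assume that $\gamma=1$. Put
$$
\phi=\mu+w',\qquad \theta=\arctan\phi,\qquad E(d)=\overline H_d(p).
$$
Then (\ref{ode}) becomes
\begin{equation}\label{angle}
-d\,\theta'+\sqrt{1+\phi^2}+v(y)=E(d).
\end{equation}
By Lemma \ref{exist} below, the pair $(w,E)$ exists, is unique, and is a $C^1$ function of $d$ with values in $C^2([0,1])\times\Rset$. Since $v$ is not constant, neither is $\theta$.

\medskip

\nit (2) Define the periodic $C^1$ functions
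$$
z=\partial_dw,\qquad q=\theta+d\,\partial_d\theta,\qquad k=\frac{1+\phi^2}{d}>0.
$$
The chain rule gives $\partial_d\theta=z'/(1+\phi^2)$ and $\partial_d\sqrt{1+\phi^2}=z'\sin\theta$. Hence the definition of $q$ and the derivative of (\ref{angle}) in $d$ read, respectively,
$$
z'=k(q-\theta)\qquad\text{and}\qquad q'+E'(d)=z'\sin\theta .
$$
Let $S(s)=\sin s$ for $|s|\le\pi/2$ and $S(s)=2s/\pi$ for $|s|>\pi/2$. This function is continuous and strictly increasing on $\Rset$, with $S(0)=0$ and $S(\theta)=\sin\theta$. Lemma \ref{key} below now gives $E'(d)<0$.

\medskip

\nit (3) The bounds (\ref{bounds}) on $E$ and $w'$ do not depend on $d$. So every sequence $d\to0^+$ has a subsequence along which $E(d)\to E_0$ and $w\to w_0$ uniformly, for some number $E_0$ and some continuous periodic $w_0$. Suppose that $\psi\in C^2$ and that $w_0-\psi$ has a strict local maximum at $y_0$. Then $w-\psi$ has local maxima at points $y_d\to y_0$. At these points $w'=\psi'$ and $w''\le\psi''$, so
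$$
\sqrt{1+(\mu+\psi'(y_d))^2}+v(y_d)\le E(d)+d\,|\psi''(y_d)|.
$$
In the limit we obtain the subsolution inequality at $y_0$. Local minima give the supersolution inequality in the same way. Thus $w_0$ is a viscosity solution of (\ref{inviscid}) with constant $E_0$, and so $E_0=\overline H_0(p)$.

\medskip

\nit (4) Continuity at $t=1/d=0$ in Lemma \ref{exist} shows that $w$ and $w'$ tend to $0$ uniformly as $d\to+\infty$. Integration of (\ref{angle}) over a period then gives
$$
E(d)=\int_0^1\sqrt{1+(\mu+w')^2}\,dy+\int_0^1v\,dy\ \longrightarrow\ |p|+\int_0^1v\,dy .
$$
\qed

\subsection{The Key Lemma}

\begin{lem}\label{key}
Let $S:\Rset\to\Rset$ be continuous and strictly increasing, with $S(0)=0$. Let $\theta$ and $k$ be continuous and periodic, with $\theta$ non-constant and $k>0$. If $\alpha\in\Rset$ and periodic functions $q,z\in C^1(\Rset)$ satisfy
\begin{equation}\label{system}
z'=k(q-\theta),\qquad q'+\alpha=S(\theta)\,z',
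\end{equation}
then $\alpha<0$.
\end{lem}

\nit Proof: Suppose that $\alpha\geq0$.

\medskip

\nit {\bf Step 1:} The function $q$ has no zero. Indeed, let $B(y)=\int_0^ykS(\theta)$. Eliminating $z'$ from (\ref{system}) gives
\begin{equation}\label{id1}
\left(e^{-B}q\right)'=-e^{-B}\bigl(\alpha+k\,\theta\,S(\theta)\bigr).
\end{equation}
The right side is nonpositive, and it is negative wherever $\theta\neq0$. Hence $e^{-B(y+1)}q(y+1)<e^{-B(y)}q(y)$ for every $y$. Since $q(y+1)=q(y)$, this rules out $q(y)=0$.

\medskip

\nit {\bf Step 2:} By Step 1, $S(q)$ is either everywhere positive or everywhere negative. From (\ref{system}),
\begin{equation}\label{id2}
\frac{\alpha+k\,(q-\theta)\bigl(S(q)-S(\theta)\bigr)}{S(q)}=z'-\frac{q'}{S(q)} .
\end{equation}
The integral of the right side over $[0,1]$ is $z(1)-z(0)-\int_{q(0)}^{q(1)}\frac{ds}{S(s)}=0$. On the left, both terms of the numerator are nonnegative, so both must vanish identically. Thus $\alpha=0$ and $q\equiv\theta$. Now (\ref{system}) gives $z'\equiv0$ and then $q'\equiv0$. So $\theta=q$ is constant, a contradiction. \qed

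\begin{rmk}
\rm With $S$ and $k$ chosen as in the proof of (2), Lemma \ref{key} is \cite[Lemma 2.1]{LXY} in new variables. The unknown $F$ of that lemma is $z'$, and $q=\arctan\phi+d\,F/(1+\phi^2)$. The two steps above therefore replace the whole proof of that lemma, including Lemmas 2.2 and 2.3 and Theorem 2.1 of \cite{LXY}.
\end{rmk}

\subsection{Solvability of the Cell Problem}\label{sec-exist}

Keep $\gamma=1$, and set $t=1/d$ and $c=E/d$. Equation (\ref{angle}) is equivalent to
\begin{equation}\label{normal}
w''=f(y,w',c,t),
\end{equation}
where
$$
f(y,\xi,c,t)=\bigl(1+(\mu+\xi)^2\bigr)\Bigl(t\sqrt{1+(\mu+\xi)^2}+t\,v(y)-c\Bigr).
$$
This form makes sense for every real $t$. The function $f$ and all its derivatives in $(\xi,c,t)$ are continuous, and $f_c<0$.

\begin{lem}\label{exist}
For each $t\ge0$, exactly one pair $(w,c)$ solves (\ref{normal}) with $w\in C^2(\Rset)$ periodic and $w(0)=0$. The map $t\mapsto(w,c)\in C^2([0,1])\times\Rset$ is $C^1$ on $[0,+\infty)$ and equals $(0,0)$ at $t=0$. For $t>0$, with $E=c/t$ and $M=\max|v|$,
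\begin{equation}\label{bounds}
\bigl|E-|p|\bigr|\le M,\qquad \max|\mu+w'|\le|p|+2M .
\end{equation}
\end{lem}

\nit Proof: {\bf Step 1:} Bounds. Evaluating (\ref{angle}) at a maximum point of $w$ gives $E\ge|p|-M$, and at a minimum point it gives $E\le|p|+M$. At a maximum or minimum point of $\phi=\mu+w'$ we have $\theta'=0$, so $\sqrt{1+\phi^2}=E-v\le|p|+2M$ there. Thus every periodic solution with $t>0$ satisfies (\ref{bounds}).

\medskip

\nit {\bf Step 2:} Uniqueness. Suppose that $u\in C^2(\Rset)$ is periodic, $u(0)=0$, and
\begin{equation}\label{linear}
u''=\beta(y)\,u'-\lambda\,\rho(y),
\end{equation}
where $\lambda\in\Rset$, the functions $\beta,\rho$ are continuous, and $\rho>0$. A maximum point of $u$ gives $\lambda\ge0$ and a minimum point gives $\lambda\le0$, so $\lambda=0$. Then $u'$ solves a homogeneous linear first order equation and has a zero. Hence $u\equiv0$.

If $(w_1,c_1)$ and $(w_2,c_2)$ are solutions for the same $t$, then $u=w_1-w_2$ and $\lambda=c_1-c_2$ satisfy (\ref{linear}). Here $\beta$ and $\rho$ are the averages of $f_\xi$ and $-f_c$ over the segment from $(w_2',c_2)$ to $(w_1',c_1)$. So the two solutions coincide.

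\medskip

\nit {\bf Step 3:} Existence and differentiability. Let $I$ be the set of $t\ge0$ for which there is a solution. It contains $0$, with $(w,c)=(0,0)$. It is closed, because for bounded $t$, (\ref{bounds}) and (\ref{normal}) bound $c$, $w'$ and $w''$. The Arzel\`a--Ascoli theorem then gives a subsequence of solutions converging in $C^1$, and hence in $C^2$ by (\ref{normal}).

To see that $I$ is open in $[0,+\infty)$, let $W(y;a,c,t)$ solve (\ref{normal}) with $W(0)=0$ and $W'(0)=a$. Periodic solutions correspond to the zeros of
$$
\Psi(a,c,t)=\bigl(W(1),\,W'(1)-a\bigr)\in\Rset^2 .
$$
Near such a zero, $W$ exists on $[0,1]$ and is a $C^1$ function of $(a,c,t)$ with values in $C^2([0,1])$, by differentiable dependence of ODE solutions on parameters. Suppose that $(b,\lambda)$ is in the kernel of the $2\times2$ matrix $D_{(a,c)}\Psi$ at this zero. Then $u=bW_a+\lambda W_c$ satisfies $u(0)=u(1)=0$ and $u'(0)=u'(1)=b$. It therefore extends to a periodic solution of (\ref{linear}) with $\beta=f_\xi$ and $\rho=-f_c$. Step 2 gives $\lambda=0$ and $b=0$, so the matrix is invertible.

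The implicit function theorem now provides a $C^1$ branch of solutions for nearby $t$. Hence $I=[0,+\infty)$, and by uniqueness the local branches form a single $C^1$ map. \qed

\end{document}
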